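# Quantum dynamics in rhombus tilings: infinite codimension and the absence of ballistic motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study wavepacket spreading in planar rhombus tilings with $D$ edge directions. For random tilings, we prove that the mean square spreading is $o(t^2)$ as $t\to\infty$, in every codimension and for any nonzero amount of phason disorder. For quasiperiodic tilings, we prove that the spreading converges as $D\to\infty$ to that of a tiling built from independent random lines, with an error $O(t^5D^{-1+\varepsilon})$. The value $1/2$ suggested by simulations for the diffusion exponent is not derived.

---

What is known about the diffusion exponent $\beta$ of two-dimensional rhombus tilings, defined by $\Delta R^2\sim t^{2\beta}$, comes from numerical work. Vidal, Destainville and Mosseri [1] followed wavepackets up to $t\simeq300$. They found that $\beta$ approaches $1/2$ in quasiperiodic tilings of high codimension, and is close to $1/2$ in random tilings. Other studies of phason disorder gave values above $0.8$ [2,3]. No finite-time calculation can exclude that a small fraction of the wavepacket stays ballistic, which would make the true exponent $1$.

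The existing rigorous results do not decide this. Pure point spectrum forbids ballistic motion [4], and a recent preprint [5] obtains such a spectrum for the planar Anderson model at any disorder. That work uses independent, uniformly distributed site energies. Phason disorder is discrete, off-diagonal and correlated, and whether it localizes is an open question [6].

In this paper, we first identify the infinite codimension limit of the quasiperiodic dynamics (Theorem 1). High-symmetry quasicrystals are known to look random on scales smaller than their symmetry order [7], and our contribution here is the dynamical estimate. We then prove our main result (Theorem 2): phason disorder leaves no ballistic component, whatever the codimension. To our knowledge, it is the first theorem on the infinite-time dynamics of random rhombus tilings. Its proof combines absence of reflection with analyticity in the energy, an idea that goes back to Kotani's theory of chains [8].

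Fix $D\ge3$ and unit vectors $e_1,\dots,e_D$ with polar angles $\pi(j-\frac12)/D$. A tiling of codimension $D-2$ covers the plane, edge to edge, with rhombi whose sides are $\pm e_j$. The chains of rhombi joined along edges parallel to $e_j$ are the de Bruijn lines of family $j$. We use the following standard facts [9,10].

- Two lines cross at most once, and lines of one family never cross.
- The sites are the cells cut out by the lines.
- The graph distance between two sites is the number of lines separating them. It equals $\sum_j|n_j(x)-n_j(y)|$, where $n_j$ increases by one along each edge $+e_j$.

A site with three neighbors is the center of a *hexagon* made of three rhombi. A *flip* detaches the center from three corners and attaches it to the other three. We keep the label of a site when it is flipped. The quasiperiodic tiling is dual to the grid of straight lines $e_j\cdot y\in D(\mathbb Z+\gamma_j)$, and we take the offsets $\gamma_j$ independent and uniform in $[0,1)$.

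The Hamiltonian is that of Ref. [1]: $\langle x|H|y\rangle=-1$ for neighbors and $0$ otherwise, so that $\|H\|\le2D$. All ensembles of tilings are translation invariant, and $\mathbb E$ denotes the average seen from a typical site $0$, placed at the origin. Bounded operators that depend measurably and covariantly on the tiling form a von Neumann algebra, with the faithful trace $\mathcal T(A)=\mathbb E\langle0|A|0\rangle$ [11,12].

Let $X$ be either component of the position operator $R$, and let $v=i[H,X]$. Then

$$e^{itH}Xe^{-itH}=X+tv_t,\qquad v_t=\frac1t\int_0^te^{isH}ve^{-isH}\,ds. \tag{1}$$

The spreading from the site $0$ and its average are

$$m(t)=\|Re^{-itH}|0\rangle\|^2=t^2\sum_X\langle0|v_t^2|0\rangle,\qquad M(t)=\mathbb E\,m(t). \tag{2}$$

We begin with the quasiperiodic tilings, and write $M_D$ for their average spreading. Consider also the Poisson process of lines $y\cdot(\cos\theta,\sin\theta)=p$, with intensity $d\theta\,dp/\pi$ on $(0,\pi)\times\mathbb R$. Its dual is a rhombus tiling in which every line has its own direction. We label it by $D=\infty$.

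**Theorem 1.** *For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for all $D\ge3$ and $t\ge0$,*

$$|M_D(t)-M_\infty(t)|\le C_\varepsilon(1+t)^5D^{-1+\varepsilon}.$$

*Proof.* The constants $c,C$ below do not depend on $D$ or $t$, and we may take $D$ large.

Each crossing of two lines is the leftmost corner of exactly one cell. A typical site is therefore the cell to the right of a typical crossing. For $D=\infty$, one adds to the Poisson process two lines through the origin, with angles weighted by $|\sin(\theta-\theta')|$ [13]. For finite $D$, one chooses two families with the same weight and sets their offsets to zero. The other offsets stay independent and uniform.

Fix a point $y$ and a radius $\ell$. Outside an event of probability $Ce^{-c\ell}$, the following holds.

> (G) At most $C\ell$ lines meet the disc of radius $\ell$ about $y$. Every point outside this disc is separated from the unit disc about $y$ by at least $c\ell$ of them.

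To see this, divide the directions from $y$ into eight equal sectors. Count the lines at distance between $1$ and $\ell/2$ from $y$ whose outward normal lies in a given sector. Each separates the unit disc from the part of that sector beyond radius $\ell$. These counts, like the total count, are sums of independent variables with means of order $\ell$, so Chernoff's bound gives (G).

Under (G), the cells meeting the unit disc have at most $C\ell$ sides. Hence the coordination number $\nu$ has moments bounded uniformly in $D$. The Schur test gives $v=\nu^{1/2}K\nu^{1/2}$ with $\|K\|\le1$. For finite $D$ and integer $q\ge1$, Hölder's inequality then gives $\mathcal T(v_t^{2q})\le\mathcal T(v^{2q})\le\mathbb E\,\nu^{2q}$. By (2),

$$\mathbb E\,m(t)^q\le C_q\,t^{2q}. \tag{3}$$

Suppose for now that $(1+t)^3\le D^{1-\varepsilon}$. Set $k=\lceil C_1(1+t)\log D\rceil$ and $r=C_2k<D/2$, with $C_1,C_2$ large. We couple the two sets of lines that meet the disc of radius $r$ about the origin.

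Round each Poisson angle to the nearest grid angle, keeping $p$ fixed. Each family receives a Poisson number of lines with mean $2r/D$. In the grid, this number is a Bernoulli variable with the same mean. In both cases $p$ is uniform in $(-r,r)$. The laws of the two angles at the origin differ by $O(1/D)$. The rounded lines and the grid lines can thus be made equal, with at most one line per family, except with probability $O(r^2/D)$.

Perform the rounding continuously. The arrangement changes only if three lines become concurrent, that is, if

$$\Phi=p_1\sin(\theta_2-\theta_3)+p_2\sin(\theta_3-\theta_1)+p_3\sin(\theta_1-\theta_2)$$

vanishes for some triple. Rounding changes $\Phi$ by $O(r/D)$. Integrate over the free $p_i$ with the largest coefficient, and note that the inverse of this coefficient is integrable over the angles. This shows that $|\Phi|\le Cr/D$ has probability $O(1/D)$. There are $O(r^3)$ triples on average.

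By (G), the sites within graph distance $k$ of $0$ are cells lying inside the disc. Except with probability $O(k^3/D)$, the two tilings therefore have isomorphic balls of radius $k$. Corresponding positions differ by at most $\pi k/D$.

Now apply (G) on a unit net of points. Except with probability $O(1/D)$, for every $n\ge k$ all coordination numbers within graph distance $n$ are at most $C\log(Dn)$, in both tilings. Then

$$\sum_{n>k}\frac{t^n}{n!}\,\|RH^n|0\rangle\|\le\sum_{n>k}n\Big(\frac{Ct\log(Dn)}{n}\Big)^n\le\frac1D, \tag{4}$$

and the same bound holds without $R$. For $D=\infty$, this growth bound makes the site vectors analytic, so that $H$ is essentially self-adjoint.

The terms $n\le k$ of the series for $e^{-itH}|0\rangle$ are the same in the two tilings. Thus $|m_D-m_\infty|\le Ck^2/D$ outside an event of probability $Ck^3/D$. Letting $D\to\infty$ at fixed $t$, Fatou's lemma extends (3) to $D=\infty$. Hölder's inequality now gives

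$$|M_D-M_\infty|\le Ck^2/D+C_q\,t^2(k^3/D)^{1-1/q},$$

and we take $q$ large. If $(1+t)^3>D^{1-\varepsilon}$, the theorem follows directly from (3). ∎

An exponent fitted on a fixed time window thus describes, in high codimension, a structure made of independent lines. This gives a precise meaning to the irrelevance of quasiperiodicity observed in Ref. [1].

We now turn to random tilings. Call an ensemble *flip tolerant* if, for every null set of tilings, the tilings that one flip can send into it also form a null set. An almost sure property then holds, almost surely, for all tilings reached by finitely many flips. There are two basic examples.

The first is the infinite-volume form of the procedure of Ref. [1]. Start from the quasiperiodic ensemble and give each site an independent Poisson clock of rate one. Flip a site when its clock rings, provided it has three neighbors, and stop at any time $\tau>0$. Adding one ring to one clock changes the law in an absolutely continuous way. If the ring is added late enough, its only effect is to flip one hexagon of the final tiling. The ensemble is therefore flip tolerant. It also contains hexagons, since infinitely many of the initial ones are untouched.

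The second is any equilibrium ensemble, in which all fillings of a bounded region are equally likely given the exterior. Flips preserve such a law locally.

**Theorem 2.** *Let $D\ge3$. Consider a translation-invariant, flip-tolerant ensemble in which almost every tiling contains a hexagon. Then $M(t)/t^2\to0$ as $t\to\infty$. Moreover, for almost every tiling, $\Delta R^2(t)/t^2\to0$ for every initial state $\psi$ with $\|R\psi\|<\infty$.*

Flip tolerance cannot be dropped, as the dice lattice shows. Nor can the presence of hexagons, as the square lattice shows.

The proof rests on five lemmas. Translation invariance forces a wave to have the same velocity in the remote past and in the remote future. Flip tolerance then prevents any finite set of flips from scattering a ballistic wave backwards. We show that three well-placed hexagons make this impossible.

**Lemma 1.** *There is a bounded self-adjoint covariant operator $Q$, commuting with $H$, such that almost surely $v_t\to Q$ strongly, both as $t\to+\infty$ and as $t\to-\infty$. Its complex conjugate is $-Q$. Moreover, $\mathcal T(BQ)=\mathcal T(Bv)$ for every covariant $B$ commuting with $H$.*

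*Proof.* The maps $A\mapsto e^{isH}Ae^{-isH}$ are unitary for the norm $\mathcal T(A^*A)^{1/2}$. By von Neumann's ergodic theorem, $v_t$ converges in this norm, in both time directions, to the orthogonal projection $Q$ of $v$ on the invariant operators. This gives the trace identity. Since $H$ is real and $v$ is imaginary, $\overline{v_t}=-v_{-t}$, and so $\overline Q=-Q$.

Lance's theorem [14] states that the ergodic averages of an automorphism preserving a faithful normal state converge almost uniformly. Applied to $v_{\pm1}$, it gives for each $\delta>0$ a projection $\Pi$ with $\mathcal T(1-\Pi)<\delta$ and $\|(v_t-Q)\Pi\|\to0$. Hence

$$\limsup\|(v_t-Q)|0\rangle\|\le4D\,\|(1-\Pi)|0\rangle\|.$$

The right side has mean square at most $16D^2\delta$, so the left side vanishes almost surely. The same holds at every site, and $\|v_t\|\le2D$. ∎

By (1) and (2), Theorem 2 reduces to showing that $Q=0$.

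**Lemma 2.** *Almost surely, $Q$ vanishes on the singular (point and singular continuous) subspace of $H$.*

*Proof.* Let $P$ project on that subspace, and let $0<\eta<1/2$. Add to the ensemble an independent grating of straight lines $\eta X-u\in\mathbb Z$, with $u$ uniform in $[0,1)$. Let $s$ be the fractional part of $\eta X-u$. The operator

$$J=\eta v-i[H,s]$$

is the current through the grating. It satisfies $\|J\|\le2D$ and $J=\Gamma J\Gamma$, where $\Gamma$ projects on the sites within distance $1$ of the grating.

Put $G=(H-E-i\eta)^{-1}$, so that $\frac\eta\pi\int GG^*dE=1$. Since $PQ$ commutes with $H$, Lemma 1 and the cyclicity of the trace give

$$\eta\,\mathcal T(PQ^2)=\mathcal T(PQJ)=\frac1\pi\int\mathcal T(QA)\,dE,\qquad A=\eta PG^*JGP. \tag{5}$$

The identity $G^*[H,s]G=sG-G^*s-2i\eta\,G^*sG$ shows that $\|A\|\le2D+4$.

Write $A=F^*JF$ with $F=\sqrt\eta\,\Gamma GP$. For $x$ in $\Gamma$, we have $\langle x|FF^*|x\rangle=f(x)$, where $f(x)=\operatorname{Im}\langle x|PG|x\rangle$. Split $\Gamma=\Gamma_1+\Gamma_2$ according to whether $f\le1$ or $f>1$. Let $\Pi$ project on the kernel of $\Gamma_2F$, so that $\mathcal T(1-\Pi)\le\mathcal T(\Gamma_2)$. In the trace norm of $\mathcal T$,

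$$\|A-\Pi A\Pi\|_1\le2\|A\|\,\mathcal T(\Gamma_2),\qquad\|\Pi A\Pi\|_1\le\|J\|\,\mathcal T(\Gamma_1FF^*).$$

The site $0$ belongs to $\Gamma$ with probability $2\eta$, independently of the tiling. Therefore (5) yields

$$\mathcal T(PQ^2)\le C_D\int\mathbb E\min\{1,f(0)\}\,dE .$$

Now $f(0)$ is the Poisson integral of a singular measure, so it tends to zero with $\eta$ for almost every $E$. It is also at most $(|E|-2D)^{-2}$ for $|E|>2D$. Dominated convergence gives $\mathcal T(PQ^2)=0$. ∎

Let $P^\pm$ be the spectral projections of $Q$ on the positive and negative half-lines. They commute with $H$, lie in its absolutely continuous subspace, and are complex conjugates of each other.

Consider finitely many disjoint hexagons. For the $i$-th one, let $|c_i\rangle$ be the center, $|a_i\rangle$ the sum of its three neighbors, and $|b_i\rangle$ the sum of the other three corners. Flipping them all changes $H$ into

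$$H'=H+Y\Sigma Y^{\mathsf T}.$$

Here $Y$ is real, with columns $|c_i\rangle$ and $|b_i\rangle-|a_i\rangle$. The matrix $\Sigma=\Sigma^{-1}$ is block diagonal, with blocks $-\begin{pmatrix}0&1\\1&0\end{pmatrix}$. Define

$$G(z)=(H-z)^{-1},\qquad T(z)=\big(\Sigma+Y^{\mathsf T}G(z)Y\big)^{-1}.$$

Let $\rho^\pm(E)$ be the density of the positive matrix measure $Y^{\mathsf T}P^\pm\,\mathbf 1_{dE}(H)\,Y$.

We use the scattering theory of finite-rank perturbations [15]. The wave operators $\Omega_\pm=\lim_{t\to\pm\infty}e^{itH'}e^{-itH}(1-P)$ exist as strong limits. In the spectral representation of the absolutely continuous part of $H$, the operator $S=\Omega_+^*\Omega_-$ acts for almost every $E$ as

$$S(E)=1-2\pi i\,Z(E)\,T(E+i0)\,Z(E)^*, \tag{6}$$

where $Z(E)u$ is the component of $Yu$ at energy $E$.

**Lemma 3.** *Suppose that the conclusions of Lemmas 1 and 2 hold for both $H$ and $H'$. Then $\Omega_\pm Q=Q'\Omega_\pm$. For almost every $E$, every $U$ in the range of $\rho^+(E)$ satisfies*

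$$U^{\mathsf T}\,T(E+i0)\,U=0. \tag{7}$$

*Proof.* Put $\Omega(t)=e^{itH'}e^{-itH}$. The two position operators differ by a bounded operator. For finitely supported $\phi$ and $\phi'$, Eq. (1) gives

$$\langle\phi',\Omega(t)(X+tv_t)\phi\rangle=\langle(X'+tv'_t)\phi',\Omega(t)\phi\rangle+O(1).$$

Dividing by $t$ shows that $\Omega(t)Q-Q'\Omega(t)\to0$ weakly in both time directions. Thus $\Omega_\pm Q=Q'\Omega_\pm$.

It follows that $S$ commutes with $Q$, and hence $P^-SP^+=0$. Since $\rho^\pm=Z^*P^\pm(E)Z$, Eq. (6) gives $\rho^-T\rho^+=0$. Finally, $\rho^-=\overline{\rho^+}=(\rho^+)^{\mathsf T}$, which gives (7). ∎

Equation (7) says that there is no backscattering. One hexagon is not enough to conclude, because a quadratic form on $\mathbb C^2$ always has nonzero roots.

Call three disjoint hexagons a *good triple* if no de Bruijn line passes through two of them, and if their graph distances satisfy $d_{ik}\le d_{ij}+d_{jk}$ for every ordering. For $I\subset\{1,2,3\}$, let $T_I$ be the matrix $T$ for the hexagons in $I$, and let $U_I$ be the corresponding part of $U=(U_1,U_2,U_3)\in\mathbb C^6$.

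**Lemma 4.** *For a good triple and almost every $E$, the six equations*

$$U_I^{\mathsf T}\,T_I(E+i0)\,U_I=0,\qquad|I|=1,2,$$

*imply $U=0$.*

*Proof.* Replace each inverse matrix $T_I$ by the corresponding adjugate. We obtain six quadratic forms in six variables. They have a common nonzero root exactly when their resultant vanishes [16].

This resultant is a polynomial in the entries of $Y^{\mathsf T}G(z)Y$. It is therefore a quotient of bounded analytic functions in the upper half-plane. Such a function either vanishes identically or has nonzero boundary values almost everywhere [17]. It is thus enough to show that the equations have no nonzero solution for large imaginary $z$. We write $\alpha\asymp\alpha'$ when $|\alpha/\alpha'|$ stays between positive constants independent of $z$.

Multiply the rows and columns of $\Sigma+Y^{\mathsf T}GY$ that belong to the centers by $z$, and divide the whole matrix by $-z$. This only rescales the unknowns. The expansion $G=-\sum_nH^nz^{-n-1}$ shows that the diagonal blocks become

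$$\mu_i=\begin{pmatrix}1&1\\1&0\end{pmatrix}+O(z^{-2}).$$

For the off-diagonal blocks, use $z\langle c_i|G|x\rangle=-\langle a_i|G|x\rangle$, valid for $x\neq c_i$. It gives

$$\lambda_{ij}=-\frac1z\sum_{p,q}\xi(p)\,\xi(q)^{\mathsf T}\langle p|G|q\rangle .$$

The sum runs over the corners $p$ of hexagon $i$ and $q$ of hexagon $j$. The vector $\xi$ equals $(-1,-1)$ for a neighbor of the center and $(0,1)$ for another corner.

There is a unique closest pair $(p,q)$. Indeed, the three lines of hexagon $i$ cut the plane into a triangle containing only $c_i$, and six regions containing one corner each. Hexagon $j$ lies in one of the six, and this selects $p$. The corner $q$ is selected in the same way, and every other line separates either all pairs of corners or none. The leading term of $\langle p|G|q\rangle$ counts shortest paths and does not vanish. Hence

$$\lambda_{ij}=\epsilon_{ij}\big[\xi(p)\xi(q)^{\mathsf T}+O(z^{-1})\big],\qquad\epsilon_{ij}\asymp z^{-d_{ij}-2}. \tag{8}$$

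Put $s_i=\|U_i\|$. The equation for $I=\{i\}$ is $U_i^{\mathsf T}\mu_i^{-1}U_i=0$. As $z\to\infty$, its solutions become proportional to $(1,0)$ or $(1,2)$. For both values of $\xi$, direct substitution gives

$$\xi^{\mathsf T}\mu_i^{-1}\xi\asymp1,\qquad U_i^{\mathsf T}\mu_i^{-1}\xi\asymp s_i. \tag{9}$$

Now take $I=\{i,j\}$ with $s_i\ge s_j$ and $s_i>0$. Expand the inverse matrix in powers of $\lambda_{ij}$. The zeroth order vanishes by the one-hexagon equations, and there remains

$$0=-2\,U_i^{\mathsf T}\mu_i^{-1}\lambda_{ij}\mu_j^{-1}U_j+U_i^{\mathsf T}\mu_i^{-1}\lambda_{ij}\mu_j^{-1}\lambda_{ij}^{\mathsf T}\mu_i^{-1}U_i+O\big(|\epsilon_{ij}|^2s_is_j+|\epsilon_{ij}|^4s_i^2\big).$$

By (8) and (9), the first term is of exact order $\epsilon_{ij}s_is_j$, and the second is of exact order $\epsilon_{ij}^2s_i^2$. They must balance, so $s_j\asymp\epsilon_{ij}s_i$.

Suppose that $U\ne0$, and number the hexagons so that $s_1\ge s_2\ge s_3$. Applying the last relation to the three pairs gives $\epsilon_{13}\asymp\epsilon_{12}\epsilon_{23}$. But (8) and $d_{13}\le d_{12}+d_{23}$ give $|\epsilon_{13}|\ge c|z|^2|\epsilon_{12}\epsilon_{23}|$. This is a contradiction for large $z$. ∎

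**Lemma 5.** *Almost surely, (a) every hexagon belongs to a good triple, and (b) every site is flipped in some finite sequence of flips.*

*Proof.* Only translation invariance and the presence of hexagons are needed, so we may assume that the ensemble is ergodic. Extend $n_j$ affinely on each tile. It is Lipschitz with a stationary gradient, and the ergodic theorem gives $n_j(x)=\kappa_j\cdot x+o(|x|)$. Every kind of tile or hexagon that occurs has positive density.

The number $\kappa_j\cdot e_j$ is the fraction of the area covered by tiles of family $j$. Hence $\kappa_j\ne0$ for every family present. The Jacobian of $(n_i,n_j)$ is a nonzero constant on tiles with sides $e_i,e_j$, and zero on other tiles. Integrating it over a large disc shows that $|\det(\kappa_i,\kappa_j)|$ is the density of those tiles. The three families of a hexagon thus have pairwise independent slopes, which we call $\kappa_1,\kappa_2,\kappa_3$.

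(a) At large scale, the graph distance is given by the norm $\sum_j|\kappa_j\cdot x|$. In a triangle with sides perpendicular to $\kappa_1,\kappa_2,\kappa_3$, all three triangle inequalities for this norm are strict. Perturb the triangle slightly so that no side is perpendicular to a nonzero $\kappa_j$. Dilate it by a large factor $L$ and place one vertex at the given hexagon. By positive density, there are hexagons within $o(L)$ of the other two vertices. For large $L$, the triangle inequalities hold. Also, each $n_j$ of a family present differs by order $L$ between any two of the hexagons, so they share no line.

(b) Choose signs so that $\pm\kappa_1,\pm\kappa_2,\pm\kappa_3$ positively span the plane. For large $L$, the sites with $\pm n_i\le L$ for $i=1,2,3$ form a finite set containing the given site. This set is the interior of a triangle $\Delta$ bounded by three de Bruijn lines.

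We empty $\Delta$ by the classical sweeping argument for arrangements of lines (compare Ref. [18]). The claim is that some sequence of flips involves exactly the sites initially inside $\Delta$, and flips the hexagon formed by its three lines at the last step and not before.

We use induction on the number of sites in $\Delta$. If there is only one, it has three neighbors and we flip it. Otherwise another line enters $\Delta$. It crosses two sides and cuts off a triangle $\Delta'$ with fewer sites. Apply the claim to $\Delta'$. No site enters $\Delta$, and the sites of $\Delta\setminus\Delta'$ do not move. The last flip carries a site across two sides of $\Delta$, and so out of it. The triangle $\Delta$ now has fewer sites, and the claim applies to it. ∎

*Proof of Theorem 2.* By flip tolerance, for almost every tiling the conclusions of Lemmas 1, 2 and 5 hold for that tiling and for all tilings reached from it by finitely many flips.

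Take any hexagon, complete it to a good triple, and let $\rho^+$ be the corresponding $6\times6$ matrix. It is positive semidefinite. If $U$ is in its range, then $U_I$ is in the range of the principal submatrix indexed by $I$. Lemma 3 therefore gives the six equations of Lemma 4, and $\rho^+(E)=0$ for almost every $E$. Integration over $E$ gives $P^+Y=0$, and complex conjugation gives $P^-Y=0$.

Let $\mathcal N$ be the closure of the range of $Q$. We have shown that every $\psi\in\mathcal N$ vanishes at the center of every hexagon, and that $H'\psi=H\psi$ when any one hexagon is flipped.

Since $\mathcal N$ is invariant under $H$, the two evolutions coincide on it. Thus $\Omega_+$ is the identity on $\mathcal N$, and Lemma 3 gives $Q'=Q$ there. Consequently $\mathcal N\subset\mathcal N'$, where $\mathcal N'$ is the closure of the range of $Q'$.

We may now repeat the argument along any finite sequence of flips. A vector $\psi\in\mathcal N$ vanishes at every site flipped in the sequence. By Lemma 5(b), it vanishes everywhere. Hence $Q=0$. ∎

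Theorem 2 holds for arbitrarily small $\tau$, so even a very low density of flips removes all the ballistic weight of the dice lattice. The argument also applies to bounded, nonconstant, independent and identically distributed site energies on $\mathbb Z^d$, in any dimension and including Bernoulli disorder. There one changes a single site energy, $T$ is a nonzero scalar, and (7) gives $Q=0$ at once.

These results fall short of determining $\beta$. Theorem 2 gives no rate, so it proves neither $\beta=1/2$ nor $\beta<1$, and Theorem 1 does not exchange the limits $D\to\infty$ and $t\to\infty$. For the perfect quasiperiodic tilings, flip tolerance is not available, but Lemmas 1 and 2 still hold. A ballistic component there would require absolutely continuous spectrum, and could be carried neither by confined states nor by singular continuous ones. Whether such a spectrum exists for $D\ge4$ remains open.

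---

[1] J. Vidal, N. Destainville, and R. Mosseri, arXiv:cond-mat/0303224 (2003).

[2] B. Passaro, C. Sire, and V. G. Benza, Phys. Rev. B **46**, 13751 (1992).

[3] A. Jagannathan and F. Piéchon, arXiv:cond-mat/0611081 (2006).

[4] B. Simon, Commun. Math. Phys. **134**, 209 (1990).

[5] OpenAI, *Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder*, preprint, github.com/openai/math (2026).

[6] A. Jagannathan and M. Tarzia, arXiv:2210.01762 (2022).

[7] A. R. Mendoza Sosa, A. S. Kraemer, M. Schmiedeberg, and E. C. Oğuz, arXiv:2607.09274 (2026).

[8] S. Kotani, Rev. Math. Phys. **1**, 129 (1989), and references therein.

[9] N. G. de Bruijn, Indag. Math. **43**, 39 (1981).

[10] R. Kenyon and J.-M. Schlenker, Trans. Amer. Math. Soc. **357**, 3443 (2005).

[11] H. Schulz-Baldes and J. Bellissard, Rev. Math. Phys. **10**, 1 (1998).

[12] D. Aldous and R. Lyons, Electron. J. Probab. **12**, 1454 (2007), Sec. 5.

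[13] R. Schneider and W. Weil, *Stochastic and Integral Geometry* (Springer, 2008).

[14] E. C. Lance, Invent. Math. **37**, 201 (1976).

[15] D. R. Yafaev, *Mathematical Scattering Theory: General Theory* (AMS, 1992), Chaps. 5–7.

[16] I. M. Gelfand, M. M. Kapranov, and A. V. Zelevinsky, *Discriminants, Resultants, and Multidimensional Determinants* (Birkhäuser, 1994), Chap. 13.

[17] P. L. Duren, *Theory of $H^p$ Spaces* (Academic Press, 1970), Chaps. 2 and 3.

[18] R. Kenyon, Algorithmica **9**, 382 (1993).
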